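\documentclass[12pt]{article}

\usepackage{amsthm,amsfonts,amsmath}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\qq}{\mathbf{Q}}
\newcommand{\indic}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{\bf Busy and idle periods of the diffusion local time storage:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the stationary storage process which is fed by the local time
of a positively recurrent diffusion and drained at a constant rate. Kozlova
and Salminen found the joint Laplace transform of the two end points of the
busy period, and of the idle period, that covers a fixed time. We prove
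their theorem from one exponential martingale, the lack of memory of the
exponential law, and inclusion--exclusion. Palm probabilities and
fluctuation identities for L\'evy processes are not used.
\end{abstract}

\noindent
{\it MSC:} 60G10; 60J55; 60J60; 60K25

\medskip
\noindent
{\it Keywords:} Busy and idle periods; Exponential martingale; Local time;
Running maximum; Storage process

\section{Introduction}\label{intro}

Let $L=\{L_t:t\in\RR\}$ be the local time at zero of a stationary
one-dimensional diffusion. A reservoir which receives $L$ and releases fluid
at rate $\mu$ has, at time $t$, the content
\begin{equation}\label{reich}
S_t:=\sup_{s\le t}\{L_t-L_s-\mu(t-s)\}.
\end{equation}
It alternates between busy periods, where $S>0$, and idle periods, where
$S=0$. The problem is to find the joint law of the two end points of the
period in progress at time zero.

The model is due to Mannersalo, Norros, and Salminen \cite{MNS}, who took
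the diffusion to be a reflected Brownian motion with drift. Kozlova and
Salminen \cite{KS} solved the problem for all positively recurrent
diffusions; their main result is Theorem \ref{main} below. They follow the
busy period forward in time. This leads to the passage of a L\'evy process
over a level by a jump, for which they quote a double Laplace transform
from fluctuation theory (Bingham \cite{Bin}). They then go from marginal to
joint laws by the Palm inversion formula.

Other inputs were treated by Sirvi\"o \cite{Si} and by Konstantopoulos,
Kyprianou, Salminen, and Sirvi\"o \cite{KKSS}; the latter paper also
combines L\'evy process theory with Palm calculus. The most recent proof
known to us is that of Konstantopoulos, Kyprianou, and Salminen \cite{KKS}.
It finds the law of a typical cycle by a change of measure, the two-sided
exit formula in terms of scale functions, and analytic continuation, and
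then applies the exchange formula for Palm measures. It covers more general
Markov processes and also gives the maximum of the busy period, two
extensions which we do not pursue. (For \cite{MNS} and \cite{Si} we rely on
the accounts in \cite{KS,KKSS,KKS}.)

The purpose of this note is to prove the theorem of \cite{KS}, in its full
generality, without these tools. Read backward from time zero, the net input
has a running maximum which grows continuously, so there is no overshoot to
compute. Whenever the maximum has not reached its final value, the remaining
increase is exponential with a fixed mean. Taking expectations shows that
the distribution function of the age of the busy period is a constant
multiple of the expected running maximum (Proposition \ref{age}), and
optional stopping gives the Laplace transform of the latter. The joint law
follows because the chance that $S$ stays positive, or stays zero, on an
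interval depends only on the length of the interval.

Several of the ingredients have a history. The age of the busy period was
already studied in \cite{MNS}, by means of a path decomposition theorem of
Bertoin. Proposition \ref{passage} is the usual martingale argument for
passage without overshoot (cf.\ Bertoin \cite{Ber}, Chapter VII), carried
out in the time scale of the diffusion; the exponential law it yields goes
back to Salminen \cite{Sal}. Proposition \ref{age} is a form of a known
consequence of Doob's maximal identity, see Nikeghbali and Yor \cite{NY} and
Kardaras \cite{Kar}, and has an analogue for reflected Brownian motion in
Abate and Whitt \cite{AW}. The argument for the idle period is that of
\cite{KS}, slightly shortened. The formula in Proposition \ref{two} is also
in \cite{KS}, and belongs to the theory of stationary excursions (Pitman
\cite{Pit}). Our contribution is the short route through these facts. Each
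of them is proved below, and only the textbook properties of diffusions
listed in Section \ref{prelim} are assumed.

Section \ref{prelim} sets up the model and the martingale. The starting
times of the busy and idle periods are found in Sections \ref{busy} and
\ref{idle}, and the joint laws in Section \ref{joint}. Section
\ref{example} checks the formulas in the Brownian case.

\section{Notation and preliminaries}\label{prelim}

Fix a regular, conservative, positively recurrent diffusion on an interval
$I$ containing $0$. Let $m$ be its speed measure, $M:=m(I)<\infty$, and let
$p(t;x,y)$ be its symmetric transition density with respect to $m$. Put
$$
G_\lambda(x,y):=\int_0^\infty e^{-\lambda t}p(t;x,y)\,dt,\qquad
\Phi(\lambda):=\frac1{G_\lambda(0,0)},\qquad \lambda>0.
$$
Let $Z=\{Z_t:t\in\RR\}$ be the stationary version of the diffusion. Thus
$Z_0$ has the law $m/M$ and, given $Z_0$, the processes $\{Z_t:t\ge0\}$ and
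$\{Z_{-t}:t\ge0\}$ are independent copies of the diffusion. The local time
$L$ is the continuous process with $L_0=0$ and
$$
L_t-L_s=\lim_{\varepsilon\downarrow0}
\frac1{m((-\varepsilon,\varepsilon))}
\int_s^t\indic_{(-\varepsilon,\varepsilon)}(Z_u)\,du,\qquad s<t.
$$
Shifting $Z$ shifts these increments, so the process $S$ in (\ref{reich})
is stationary.

\begin{defi}
On $\{S_0>0\}$ the end points of the \emph{on-going busy period} are
$$
g_b:=\sup\{t<0:S_t=0\},\qquad d_b:=\inf\{t>0:S_t=0\}.
$$
On $\{S_0=0\}$ the end points of the \emph{on-going idle period} are
$$
g_i:=\sup\{t<0:S_t>0\},\qquad d_i:=\inf\{t>0:S_t>0\}.
$$
\end{defi}

All computations will concern the past. For $t\ge0$ set
$$
X_t:=Z_{-t},\qquad \ell_t:=-L_{-t},\qquad Y_t:=\frac{\ell_t}{\mu}-t,\qquad
R_t:=\max_{0\le s\le t}Y_s,
$$
and $R:=\sup_{s\ge0}Y_s$. Then $X$ is a copy of the diffusion, $\ell$ is its
local time at zero, and (\ref{reich}) reads
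\begin{equation}\label{back}
S_{-t}=\mu\Big(\sup_{u\ge t}Y_u-Y_t\Big);\qquad
\mbox{in particular, } S_0=\mu R.
\end{equation}
We write $\pr_x$ for the law of $X$ started at $x$, $\pr$ for the stationary
law, and $\{\mathcal F_t\}$ for the usual augmented filtration of $X$. Let
$H:=\inf\{t\ge0:X_t=0\}$, which is finite by recurrence.

Besides the strong Markov property, we use the following standard facts (see
It\^o and McKean \cite{IM}, or Borodin and Salminen \cite{BS}, Chapter II).
The process $\ell$ is a continuous additive functional which increases only
when $X=0$. The function $G_\lambda(\cdot,0)$ is continuous, and
\begin{equation}\label{facts}
\ex_x\int_0^\infty e^{-\lambda t}\,d\ell_t=G_\lambda(x,0),\qquad
h_\lambda(x):=\ex_x\big(e^{-\lambda H}\big)=\Phi(\lambda)\,G_\lambda(x,0).
\end{equation}

Define $\psi(\lambda):=\lambda/\mu-\Phi(\lambda)$ for $\lambda>0$, and
$\psi(0):=0$. Symmetry of $p$ gives
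$\int_IG_\lambda(x,0)\,m(dx)=1/\lambda$, and hence
\begin{equation}\label{hit}
\ex\big(e^{-\lambda H}\big)=\frac{\Phi(\lambda)}{M\lambda}
=\frac1{M\mu}-\frac{\psi(\lambda)}{M\lambda}.
\end{equation}
Since $\pr(H=0)=m(\{0\})/M$, this shows that $\psi(\lambda)/\lambda$
increases, continuously and strictly, from $1/\mu-M$ to $1/\mu-m(\{0\})$.
Therefore $\psi$ has a positive zero if and only if
\begin{equation}\label{stab}
m(\{0\})<1/\mu<M,
\end{equation}
which we assume from now on. This zero is unique and is denoted by
$\alpha^*$. The function $\psi$ maps $[\alpha^*,\infty)$ continuously and
strictly increasingly onto $[0,\infty)$, and we let $\eta$ be the inverse
map.

\begin{rema}
The hypothesis stated in \cite{KS} is $\mu>1/M$. The other inequality in
(\ref{stab}) is automatic unless $0$ is a sticky point. It is implicit in
\cite{KS}, because the formulas there contain $\alpha^*$; compare assumption
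(A5) of \cite{KKS}.
\end{rema}

For $y\ge0$ let $T_y:=\inf\{t\ge0:Y_t>y\}$. The process $Y$ is continuous,
starts at $0$, and decreases while $X\ne0$. Consequently,
\begin{equation}\label{creep}
Y_{T_y}=y\quad\mbox{and}\quad X_{T_y}=0\qquad\mbox{whenever }T_y<\infty.
\end{equation}

\begin{prop}\label{passage}
Let $\alpha>0$ and $\lambda:=\eta(\alpha/\mu)$. For $x\in I$ and $y\ge0$,
\begin{equation}\label{lap}
\ex_x\big(e^{-\alpha T_y}\big)=h_\lambda(x)\,e^{-\mu\Phi(\lambda)y}.
\end{equation}
Moreover,
\begin{equation}\label{expo}
\pr_0(R>y)=e^{-\alpha^*y},\qquad \pr(R>y)=\frac1{M\mu}\,e^{-\alpha^*y}.
\end{equation}
\end{prop}

\begin{proof}
By (\ref{facts}) and the Markov property,
$$
U_t:=e^{-\lambda t}h_\lambda(X_t)+\Phi(\lambda)\int_0^te^{-\lambda s}\,d\ell_s
=\Phi(\lambda)\,\ex_x\Big(\int_0^\infty e^{-\lambda s}\,d\ell_s
\,\Big|\,\mathcal F_t\Big)
$$
is a continuous martingale. Using $\mu\psi(\lambda)=\alpha$, put
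$$
N_t:=h_\lambda(X_t)\,e^{\Phi(\lambda)\ell_t-\lambda t}
=h_\lambda(X_t)\,e^{\mu\Phi(\lambda)Y_t-\alpha t}.
$$
Since $h_\lambda(X_t)=1$ on the support of $d\ell$, the product rule gives
$dN_t=e^{\Phi(\lambda)\ell_t}\,dU_t$, so $N$ is a local martingale. Up to
time $T_y$ we have $0\le N_t\le e^{\mu\Phi(\lambda)y-\alpha t}$. The stopped
process is thus a bounded martingale. By this bound and (\ref{creep}), its
limit is $e^{\mu\Phi(\lambda)y-\alpha T_y}$, read as $0$ if $T_y=\infty$.
Equating the mean of the limit with $N_0=h_\lambda(x)$ proves (\ref{lap}).

As $\alpha\downarrow0$ we have $\lambda\downarrow\alpha^*$ and
$\mu\Phi(\lambda)\to\alpha^*$, so (\ref{lap}) becomes
$\pr_x(R>y)=h_{\alpha^*}(x)e^{-\alpha^*y}$. To get (\ref{expo}), take $x=0$,
or average over $x$ using (\ref{hit}).
\end{proof}

In particular, $\pr(S_0>0)=1/(M\mu)$ and $S_0$ is finite. It follows that
$S_t=L_t-\mu t-\inf_{s\le t}(L_s-\mu s)$ is finite and continuous in $t$.

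\section{The busy period}\label{busy}

\begin{thm}\label{thbusy}
For $\alpha>0$,
$$
\ex\big(e^{\alpha g_b}\,\big|\,S_0>0\big)=\frac{\alpha^*}{\eta(\alpha/\mu)}.
$$
\end{thm}

The proof rests on the following identity.

\begin{prop}\label{age}
For $t\ge0$,
\begin{equation}\label{key}
\pr(S_0>0,\ -g_b\le t)=\alpha^*\,\ex(R_t).
\end{equation}
\end{prop}

\begin{proof}
If $R>R_t$, then (\ref{back}) shows that $S>0$ on $[-t,0]$. If $R=R_t$, it
shows that $S_{-s}=0$ at a point $s\in[0,t]$ where $Y_s=R_t$. Hence
$$
\{S_0>0,\ -g_b>t\}=\{R>R_t\}.
$$
On this event, and only there, the stopping time
$\sigma:=\inf\{s\ge t:Y_s>R_t\}$ is finite. When it is finite,
(\ref{creep}) with $y=R_t$ gives $X_\sigma=0$ and
$R-R_t=\sup_{s\ge0}(Y_{\sigma+s}-Y_\sigma)$. By the strong Markov property
and (\ref{expo}), this supremum has conditional mean $1/\alpha^*$.
Therefore
$$
\pr(S_0>0,\ -g_b>t)=\alpha^*\,\ex(R-R_t).
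$$
Subtract this from the same equality at $t=0$, noting that
$\ex(R)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thbusy}]
We have $\ex(R_t)=\int_0^\infty\pr(T_y<t)\,dy$. Integrate (\ref{key})
against $\alpha e^{-\alpha t}\,dt$, and use (\ref{lap}) and (\ref{hit}) with
$\lambda=\eta(\alpha/\mu)$:
$$
\ex\big(e^{\alpha g_b};\,S_0>0\big)
=\alpha^*\!\int_0^\infty\!\ex\big(e^{-\alpha T_y}\big)\,dy
=\alpha^*\,\frac{\Phi(\lambda)}{M\lambda}\cdot\frac1{\mu\Phi(\lambda)}
=\frac{\alpha^*}{M\mu\lambda}.
$$
Now divide by $\pr(S_0>0)=1/(M\mu)$.
\end{proof}

\section{The idle period}\label{idle}

Here and below, the value of $\psi(\alpha)/(\alpha-\alpha^*)$ at
$\alpha=\alpha^*$ is understood to be $\psi'(\alpha^*)$.

\begin{thm}\label{thidle}
For $\alpha>0$,
$$
\ex\big(e^{\alpha g_i}\,\big|\,S_0=0\big)
=\frac{\alpha^*\mu}{M\mu-1}\cdot
\frac{\psi(\alpha)}{\alpha(\alpha-\alpha^*)}.
$$
\end{thm}

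\begin{proof}
By the strong Markov property and (\ref{expo}), the variable
$\xi:=\sup_{u\ge H}(Y_u-Y_H)$ is exponential with parameter $\alpha^*$ and
independent of $H$. Since $Y_t=-t$ for $t\le H$, formula (\ref{back}) gives
$$
S_{-t}=\mu\,(t+\xi-H)^+,\qquad 0\le t\le H.
$$
Thus $\{S_0=0\}=\{\xi\le H\}$, and $-g_i=H-\xi$ on this event. For
$\alpha\ne\alpha^*$, by (\ref{hit}),
\begin{align*}
\ex\big(e^{\alpha g_i};\,S_0=0\big)
&=\ex\int_0^H\alpha^*e^{-\alpha^*u}e^{-\alpha(H-u)}\,du\\
&=\frac{\alpha^*}{\alpha-\alpha^*}\,
\ex\big(e^{-\alpha^*H}-e^{-\alpha H}\big)
=\frac{\alpha^*}{\alpha-\alpha^*}\cdot\frac{\psi(\alpha)}{M\alpha}.
\end{align*}
Divide by $\pr(S_0=0)=(M\mu-1)/(M\mu)$. The case $\alpha=\alpha^*$ follows
by continuity.
\end{proof}

\section{The joint law of the two end points}\label{joint}

We come to the main result, Theorem 5.1 of \cite{KS}.

\begin{thm}\label{main}
Let $\alpha,\beta\ge0$ and $\alpha\ne\beta$. Then

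\medskip\noindent
{\bf 1)} $\displaystyle
\ex\big(e^{\alpha g_b-\beta d_b}\,\big|\,S_0>0\big)
=\frac{\alpha^*}{\alpha-\beta}
\left(\frac{\alpha}{\eta(\alpha/\mu)}-\frac{\beta}{\eta(\beta/\mu)}\right);$

\medskip\noindent
{\bf 2)} $\displaystyle
\ex\big(e^{\alpha g_i-\beta d_i}\,\big|\,S_0=0\big)
=\frac{\alpha^*\mu}{(M\mu-1)(\alpha-\beta)}
\left(\frac{\psi(\alpha)}{\alpha-\alpha^*}
-\frac{\psi(\beta)}{\beta-\alpha^*}\right).$
\end{thm}

The two parts are handled together. Let $(B,g,d)$ stand for either
$((0,\infty),g_b,d_b)$ or $(\{0\},g_i,d_i)$, and put
$f(\alpha):=\ex(e^{\alpha g}\,|\,S_0\in B)$.

\begin{prop}\label{two}
For distinct $\alpha,\beta>0$ we have
$\ex(e^{-\beta d}\,|\,S_0\in B)=f(\beta)$ and
\begin{equation}\label{divdiff}
\ex\big(e^{\alpha g-\beta d}\,\big|\,S_0\in B\big)
=\frac{\alpha f(\alpha)-\beta f(\beta)}{\alpha-\beta}.
\end{equation}
\end{prop}

\begin{proof}
Write $\qq:=\pr(\,\cdot\,|\,S_0\in B)$. For $s,t\ge0$,
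$$
\qq\big(S\mbox{ leaves $B$ in }[-s,t]\big)
=1-\frac{\pr(S_u\in B\mbox{ for all }u\in[-s,t])}{\pr(S_0\in B)}.
$$
By stationarity this depends only on $s+t$; call it $K(s+t)$.

Take exponential variables $\tau_\alpha$ and $\tau_\beta$ with parameters
$\alpha$ and $\beta$, independent of each other and of $Z$. Let
$A_1:=\{-g<\tau_\alpha\}$ and $A_2:=\{d<\tau_\beta\}$. Up to null sets, these
are the events that $S$ leaves $B$ in $[-\tau_\alpha,0]$ and in
$[0,\tau_\beta]$, respectively. Hence
$f(\alpha)=\qq(A_1)=\ex K(\tau_\alpha)$ for every $\alpha>0$, and so
$\qq(A_2)=\ex K(\tau_\beta)=f(\beta)$. This is the first claim. Since
$\tau_\alpha+\tau_\beta$ has the density
$\alpha\beta(e^{-\beta r}-e^{-\alpha r})/(\alpha-\beta)$, we also have
$$
\qq(A_1\cup A_2)=\ex K(\tau_\alpha+\tau_\beta)
=\frac{\alpha f(\beta)-\beta f(\alpha)}{\alpha-\beta}.
$$
The left-hand side of (\ref{divdiff}) is
$\qq(A_1\cap A_2)=f(\alpha)+f(\beta)-\qq(A_1\cup A_2)$, which equals the
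right-hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\alpha,\beta>0$, substitute Theorems \ref{thbusy} and \ref{thidle} into
(\ref{divdiff}). In both cases $f(0+)=1$, because $\eta(0)=\alpha^*$ and
$-g_i\le H$. So $g$ and $d$ are finite, and the formulas extend to
$\alpha=0$ or $\beta=0$ by bounded convergence.
\end{proof}

\section{Example: the Brownian local time storage}\label{example}

Let $Z$ be a reflected Brownian motion on $[0,\infty)$ with drift $-c$,
where $0<c<1$, and let $\mu=1$. With $m(dx)=2e^{-2cx}dx$ we have $M=1/c$ and
$\Phi(\lambda)=\sqrt{2\lambda+c^2}-c$, whence
$$
\alpha^*=2(1-c),\qquad \eta(\alpha)=\alpha+1-c+\sqrt{2\alpha+(1-c)^2}.
$$
Put $a:=1-c$ for the busy period and $a:=c$ for the idle period, and let
$r_\alpha:=\sqrt{2\alpha+a^2}$. Theorems \ref{thbusy} and \ref{thidle} both
reduce to
$$
f(\alpha)=\frac{4a}{(r_\alpha+a)(r_\alpha+2-a)},\qquad\mbox{that is,}\qquad
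\alpha f(\alpha)=2a-\frac{4a}{r_\alpha+2-a}.
$$
Then (\ref{divdiff}) gives
$$
\ex\big(e^{\alpha g-\beta d}\,\big|\,S_0\in B\big)
=\frac{8a}{(r_\alpha+r_\beta)(r_\alpha+2-a)(r_\beta+2-a)},
$$
in agreement with Section 6 of \cite{KS}.

\end{document}
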